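\documentclass[pra,twocolumn]{revtex4}
\usepackage{bm,amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\begin{document}

\title{Minimum Time to Generate Entangled Coherent States with a Kerr Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, how quickly a Kerr nonlinearity of strength $\chi$ can generate an entangled coherent state of large amplitude $\alpha$, given free Gaussian unitaries and about $N$ photons in the nonlinear medium.
For cat states and for Greenberger-Horne-Zeilinger, W and cluster types of entangled coherent states, the minimum time is of order $\alpha/\chi N^2$ once $N\gtrsim\alpha^{3/2}$.
If the components enclose symplectic area, it is of order $\alpha^2/\chi N^2$ once $N\gtrsim\alpha^3$.
With $N=\alpha^2$, states of the first kind take a time of order $1/\chi\alpha^3$, compared with $\pi/2\chi$ for the Yurke-Stoler evolution.
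The error caused by absorption in the medium then decreases as the state grows.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Coherent states are the nearly classical states of an oscillator, and passive linear optics never entangles them.
Superpositions of products of coherent states, which go back to Aharonov and Susskind in 1967~\cite{AS67}, therefore need a nonlinear resource.
Sanders has reviewed these entangled coherent states and the ways of making them~\cite{San12}.
His review names strong, low-loss Kerr media as a route beyond the photon-subtraction experiment of Ourjoumtsev et al.~\cite{OFTG09}.

The Kerr route began with Milburn~\cite{Mil86} and with Yurke and Stoler~\cite{YS86}.
The Hamiltonian $\chi\hat n^2$ turns a coherent state of amplitude $\alpha$ into a cat state in the time $\pi/2\chi$, and a beam splitter then yields an entangled coherent state.
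Mecozzi and Tombesi treated two-mode media~\cite{MT87}, and Sanders placed the medium in an interferometer~\cite{San92}.
In a time of order $1/\chi$, a medium with loss rate $\gamma$ absorbs about $\gamma\alpha^2/\chi$ photons.
A single absorbed photon spoils the superposition, so these schemes need $\gamma/\chi\ll\alpha^{-2}$.

Driving the medium shortens the time.
Puri, Boutin and Blais used a two-photon drive~\cite{PBB17}, for which the energy gap is of order $\chi\alpha^2$.
Shortcuts to adiabaticity~\cite{GLYN19}, optimized paths~\cite{XYL22}, higher-order nonlinearities~\cite{ZKB23} and sequences of Kerr gates and displacements~\cite{BLQ26} have all been studied since.

Gaussian operations can also amplify the nonlinearity itself.
Yanagimoto et al.\ obtained a fast cubic phase gate by squeezing and displacing the field before it enters the medium~\cite{YON20}.
Lingenfelter, Roberts and Clerk~\cite{LRC21} and Yuan et al.~\cite{YSL23} used large displacements to control a fixed number of Fock levels.
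Alternating the direction of squeezing amplifies quadratic Hamiltonians~\cite{ABB20} and cross-Kerr interactions~\cite{TBF24}.
In all of these methods, speed is bought with photons in the medium.
The meaningful question is thus how the minimum time depends jointly on the size of the target and on the number $N$ of such photons.

Less is known about lower bounds.
The Mandelstam-Tamm argument~\cite{MT45} suggests the scale $1/\chi N^2$, with no dependence on the size of the target.
Zhou and Lucas proved a runtime bound linear in $\alpha$ for cat states made with qubit-controlled displacements~\cite{ZL26}, which are a different resource.

Here we answer the question for every superposition of a fixed number of multimode coherent states.
The minimum time is of order $\alpha^\kappa/\chi N^2$, where $\kappa$ is $1$ or $2$ according to the symplectic geometry of the components.
The lower bound holds for all $N$ and for any number of ancillary modes.
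The matching protocol is deterministic, uses a nonlinearity of one fixed sign, and requires $N\gtrsim\alpha^{3\kappa/2}$.
For a two-mode cat state with $N=\alpha^2$, the time is of order $1/\chi\alpha^3$, which is shorter by a factor of order $\alpha$ than the inverse gap of the two-photon-driven resonator.
We are not aware of an earlier protocol with this scaling, or of an earlier lower bound of this kind.

Several ingredients are borrowed.
Quartic and cubic gates are extracted from a Kerr medium as in Ref.~\cite{YON20}.
Building polynomial gates from commutators is due to Lloyd and Braunstein~\cite{LB99}, and exact decompositions with ancillas were developed by Kalajdzievski and Arrazola~\cite{KA19}.
Our seed state combines the Yurke-Stoler evolution with the averaging method of Refs.~\cite{ABB20,TBF24} and with coherent-state logic~\cite{JK02,RGM03}.
The new steps are a recursion that reverses the sign of the nonlinearity at constant overhead, the growth of the seed at linear cost, and a speed limit that survives arbitrary Gaussian control.

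\section{Formalism}
\label{sec:formalism}

\subsection{Quadratures and Gaussian unitaries}

Each mode has operators $x$ and $p$ with $[x,p]=i$.
A \emph{quadrature} is a real linear combination of these operators plus a real constant.
A \emph{unit quadrature} has no constant term and a coefficient vector of length one, so its variance in any coherent state is $1/2$.
Gaussian unitaries are products of unitaries generated by Hamiltonians of degree at most two, and they include displacements and global phases.
Any pair of quadratures with commutator $i$ is mapped to the $x$ and $p$ of a chosen mode by some Gaussian unitary.

One mode, with annihilation operator $\hat a$ and photon number $\hat n$, can pass through a Kerr medium with Hamiltonian $\chi K$, where $\chi>0$ and
\begin{equation}
	K=h^2,\qquad h=\hat n+\tfrac12=\tfrac12(x^2+p^2).
\end{equation}
The operators $K$, $\hat n^2$ and $\hat a^{\dagger2}\hat a^2$ differ only by the generator of a phase shift and a constant.
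Below, $C$ and $c$ denote positive constants that may change from line to line.
They never depend on $\alpha$, $N$ or a gate strength.

\subsection{Entangled coherent states}

Fix distinct points $\bm z_1,\ldots,\bm z_M\in\mathbb C^m$ with $M\ge2$.
Our targets are the normalized states
\begin{equation}
\label{eq:ecs}
	\Psi_\alpha\propto\sum_{l=1}^Mc_l\,|\alpha\bm z_l\rangle,\qquad
	\sum_l|c_l|^2=1,
\end{equation}
with $\alpha>0$ and $w=\min_l|c_l|^2>0$.
The normalization factor tends to one as $\alpha\to\infty$.
We call each coherent state in the sum a \emph{branch}.

The configuration is \emph{isotropic} if
\begin{equation}
\label{eq:isotropic}
	\operatorname{Im}\langle\bm z_l-\bm z_1,\bm z_{l'}-\bm z_1\rangle=0
	\quad\text{for all }l,l'.
\end{equation}
We set $\kappa=1$ in this case and $\kappa=2$ otherwise.

Every two-component state is isotropic, whether balanced or not.
So is every state with real amplitudes.
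This covers the Greenberger-Horne-Zeilinger and W types~\cite{JA06}, the cluster type~\cite{MSVR08} and the state targeted in Ref.~\cite{OFTG09}.
Compass states~\cite{Zur01} and van Enk's multidimensional entangled coherent states with $M\ge3$~\cite{vEn03} have $\kappa=2$.

\subsection{Protocols and their duration}
\label{subsec:protocols}

A protocol starts from the vacuum of finitely many modes and applies
\begin{equation}
	G_Je^{-i\chi t_JK}\cdots G_1e^{-i\chi t_1K}G_0,
\end{equation}
with Gaussian unitaries $G_j$ and times $t_j\ge0$.
We call each Kerr evolution a \emph{pulse}.
The duration of the protocol is the total time in the medium, $T=\sum_jt_j$.

We limit the photon number through a moment condition that tolerates small admixtures.
The protocol prepares $\Psi_\alpha$ with \emph{error} $\varepsilon$ at \emph{photon scale} $N\ge1$ if there are reference vectors $\phi_0,\ldots,\phi_{J+1}$ such that
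\begin{gather}
\label{eq:budget}
	\|(\hat n+1)^2\phi_j\|\le N^2\qquad(1\le j\le J),\\
\label{eq:residual}
	\sum_{j=0}^J\big\|\phi_{j+1}-G_je^{-i\chi t_jK}\phi_j\big\|\le\varepsilon .
\end{gather}
Here $t_0=0$, $\phi_0$ is the vacuum, and $\phi_{J+1}=\Psi_\alpha\otimes\xi$ for some unit vector $\xi$ of the other modes.
We call the left side of~(\ref{eq:residual}) the \emph{residual}.

If the actual states entering the medium obey~(\ref{eq:budget}), they can serve as reference vectors, and~(\ref{eq:residual}) simply bounds the final error.
In general, telescoping shows that each actual state is within $\varepsilon$ of its reference vector.
The output fidelity is therefore at least $1-\varepsilon^2$.
Also, at any instant, the probability of more than $\lambda N$ photons in the medium is at most $(\varepsilon+\lambda^{-2})^2$.

\begin{theorem}
Fix the points $\bm z_l$, the weight $w$ and an error $0<\varepsilon<1-\sqrt{1-w}$.
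There are constants $c$, $C$ and $\alpha_0$ such that the following hold for all $\alpha\ge\alpha_0$.

(a) For every $N\ge C\alpha^{3\kappa/2}$, some protocol prepares $\Psi_\alpha$ with error $\varepsilon$ at photon scale $N$ in a time
\begin{equation}
\label{eq:upper}
	T\le C\,\frac{\alpha^\kappa}{\chi N^2}.
\end{equation}
It uses $O(\log\log\alpha)$ ancillary modes, and $\xi$ is their vacuum.

(b) For every $N\ge1$ and any number of modes, every protocol that prepares $\Psi_\alpha$ with error $\varepsilon$ at photon scale $N$ has
\begin{equation}
\label{eq:lower}
	T\ge c\,\frac{\alpha^\kappa}{\chi N^2}.
\end{equation}
\end{theorem}

Part~(a) is proved in Sec.~\ref{sec:implementations} and part~(b) in Sec.~\ref{sec:nonclassical}.

\section{Implementations}
\label{sec:implementations}

We say that a transformation $\phi\to\phi'$ is \emph{realized} with a given residual if~(\ref{eq:budget}) and~(\ref{eq:residual}) hold with end points $\phi$ and $\phi'$.
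Any extra modes are in the vacuum at both ends.
The \emph{cost} of the realization is $\chi N^2T$.
Costs and residuals add when realizations are concatenated.

If $\|\phi-\tilde\phi\|\le\eta$, then a realization of a unitary on $\tilde\phi$ is also a realization on $\phi$, with the residual increased by at most $2\eta$.
We use this fact to \emph{cut off} the tails of reference vectors.
A cutoff is only a step in the analysis and involves no physical operation.
All vectors in this section have norm at most two.

\subsection{Quartic gate from one pulse}

A strongly squeezed field sees the Kerr Hamiltonian as the fourth power of one quadrature~\cite{YON20}.
We need this fact with explicit scales.

\begin{lemma}
\label{lem:pulse}
Let $r,\tilde r$ be quadratures with $[r,\tilde r]=i$.
For $\rho>0$ and $A\ge1$, put $u=r/\rho$ and $v=\rho\tilde r/A$.
Suppose that every product of at most twelve factors $u,v$ maps $\phi$ to a vector of norm at most $B$.
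There are constants $\zeta$ and $C$, depending only on $B$, with the following property.
If $0\le\theta\rho^4\le A\le\zeta N$, then $e^{-i\theta r^4}$ is realized on $\phi$ with cost at most $C\theta\rho^4$ and residual at most $C\theta\rho^4A^2/N^2$.
\end{lemma}

\begin{proof}
Use a Gaussian unitary to make the quadratures of the Kerr mode equal to
\begin{equation}
	x=\sqrt{\zeta N}\,u,\qquad p=Av/\sqrt{\zeta N}.
\end{equation}
Since $1\le A\le\zeta N$, we have $\|(\hat n+1)^2\phi\|\le CB(\zeta N)^2$.
This gives~(\ref{eq:budget}) for small $\zeta$.

Apply a pulse with $\chi t=\tau=4\theta\rho^4/(\zeta N)^2$ and undo the Gaussian unitary.
The generator of the pulse differs from the desired one by
\begin{equation}
\label{eq:pulseerror}
	\tau K-\theta r^4=\frac{\tau A^2}{4}\Big[u^2v^2+v^2u^2+\frac{A^2v^4}{(\zeta N)^2}\Big].
\end{equation}
Conjugation by $e^{-is\theta r^4}$ fixes $u$ and sends $v$ to $v-4s(\theta\rho^4/A)u^3$.
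Hence~(\ref{eq:pulseerror}) maps $e^{-is\theta r^4}\phi$ to a vector of norm at most $C\tau A^2$ for $0\le s\le1$.
Duhamel's formula bounds the residual by the same quantity.
\end{proof}

\subsection{Reversing the sign of the nonlinearity}

Pulses supply $e^{-i\theta r^4}$ only for $\theta\ge0$, so their quartic terms cannot cancel one another directly.
We obtain the other sign by moving an ancilla around a loop in phase space.

For an ancilla with operators $x,p$ and for $\vartheta\ge1$, write $Y=x/\sqrt\vartheta$ and $Z=p/\sqrt\vartheta$, so that $[Y,Z]=i/\vartheta$.
If $F$ and $F'$ are real functions of commuting quadratures of other modes, then
\begin{equation}
\label{eq:loop}
	e^{i\vartheta FY}e^{i\vartheta F'Z}e^{-i\vartheta FY}e^{-i\vartheta F'Z}=e^{-i\vartheta FF'}.
\end{equation}
Suppose that $|F|,|F'|\le1$ and that the ancilla starts in the vacuum.
Conditioned on $F$ and $F'$, the ancilla is in a coherent state before each of the four gates, with means $|\langle Y\rangle|,|\langle Z\rangle|\le1$.
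The probability that $Y$ deviates from its mean by more than one is $\operatorname{erfc}\sqrt\vartheta\le e^{-\vartheta}$, and likewise for $Z$.

\begin{lemma}
\label{lem:quartic}
Let $q$ be a quadrature, and let $\phi$ be supported in $|q|\le1$.
For large $\theta$ and $N\ge C\theta$, each of the gates $e^{\pm i\theta q^4}$ is realized on $\phi$ with $O(\log\log\theta)$ ancillas and
\begin{equation}
\label{eq:gatebound}
	\text{cost}\le C\theta,\qquad
	\text{residual}\le C\Big(\theta^{-1/8}+\frac{\theta^3}{N^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
A \emph{call} of strength $\vartheta$ is the task of applying $e^{\pm i\vartheta q^4}$ to a vector supported in $|q|\le1$.
We reduce one call to twelve pulses and twelve weaker calls.
Calls at depth $j$ of the recursion use the $j$th ancilla.

\emph{The reduction.}
Equation~(\ref{eq:loop}) with $F=\mp q^2$ and $F'=q^2$ expresses the call through four gates $e^{\pm i\vartheta q^2Y}$ and $e^{\pm i\vartheta q^2Z}$.
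We treat those containing $Y$; the others follow on replacing $(Y,Z)$ by $(Z,-Y)$.
The identity
\begin{equation}
	q^2Y=\tfrac16(Y+q)^3+\tfrac16(Y-q)^3-\tfrac13Y^3
\end{equation}
splits each gate into three commuting factors $e^{i\sigma\mu r^3}$.
Here $\sigma=\pm1$, $\mu\in\{\vartheta/6,\vartheta/3\}$ and $r\in\{Y+q,Y-q,Y\}$.
For any $D\ge1$,
\begin{align}
\label{eq:cubic}
	\sigma\mu r^3={}&-\frac{\mu}{4D}(r-\sigma D)^4\nonumber\\
	&+\frac{\mu}{4D}(6D^2r^2-4\sigma D^3r+D^4)+\frac{\mu}{4D}r^4 .
\end{align}
We apply the three terms in this order.
The first has the sign that a pulse supplies, and the second is Gaussian.
The third is a new call for the quadrature $r/3$, of strength $81\mu/4D$.
Before making that call we cut off $|r|>3$, which adds at most $Ce^{-\vartheta/2}$ to the residual.

The twelve values of $\mu$ sum to $8\vartheta/3$.
The new calls thus have total strength $54\vartheta/D$, and each has at least $1/16$ of that total.

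\emph{The depth.}
Let $S_j$ be the total strength of the calls at depth $j$, with $S_0=\theta$.
We prescribe
\begin{equation}
	S_{j+1}=\max\big\{\theta^{1/10},\ \tfrac12S_j^{5/4}\theta^{-1/4}\big\}
\end{equation}
until the first index $\ell$ with $S_\ell=\theta^{1/10}$, and then $S_{\ell+1}=\tfrac12\theta^{-1/8}$.
These values result from taking $D=D_j=54S_j/S_{j+1}$ at depth $j$.
For $j\le\ell$,
\begin{equation}
\label{eq:Dj}
	54\le D_j\le108\,(\theta/S_j)^{1/4}.
\end{equation}
Before depth $\ell$ is reached, each step multiplies $\ln(\theta/S_j)$ by $5/4$ and adds $\ln2$.
Hence $\ell=O(\log\log\theta)$.

The number of calls is therefore polylogarithmic in $\theta$.
Each call at depth $j\le\ell$ has strength at least $16^{-\ell}\theta^{1/10}$, which exceeds $\theta^{1/20}$ for large $\theta$.
All the cutoffs together contribute less than $\theta^{-1/8}$ to the residual.

We omit the calls at depth $\ell+1$.
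Omitting $e^{i\mu r^4/4D}$ changes the reference vector by at most $C\mu/D$, because $r$ has bounded moments.
The omissions contribute at most $CS_{\ell+1}\le C\theta^{-1/8}$ in total.

\emph{The pulses.}
For the first term of~(\ref{eq:cubic}), apply Lemma~\ref{lem:pulse} to the pair $r-\sigma D$ and $\vartheta Z$, with $\rho=D$ and $A=108^3\theta$.
By~(\ref{eq:Dj}) we have $\vartheta D^3\le A$.
The operators in that lemma are $u=r/D-\sigma$ and $v=(\vartheta D/A)Z$.

Conditioned on $q$, the reference state of the ancilla just before the pulse is a coherent state as described after~(\ref{eq:loop}), multiplied by $e^{i\vartheta\Phi(q,Y)}$.
Here $\Phi$ is the sum of the cubic terms already completed, and its coefficients are bounded.
Conjugation by this phase sends $Z$ to $Z+\partial_Y\Phi$.
Since $|q|\le1$ and $\vartheta\ge1$, the hypothesis of Lemma~\ref{lem:pulse} holds with an absolute constant $B$.

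The pulse costs at most $C\mu D^3$.
By~(\ref{eq:Dj}), the total cost is at most
\begin{equation}
	C\sum_{j=0}^\ell S_jD_j^3\le C\theta\sum_{j=0}^\ell(S_j/\theta)^{1/4}\le C\theta,
\end{equation}
because $S_j\le2^{-j}\theta$ for $j<\ell$ and $S_\ell\le S_{\ell-1}$.
The pulses contribute at most $C\theta A^2/N^2\le C\theta^3/N^2$ to the residual.
\end{proof}

\subsection{Polynomial gates}

\begin{lemma}
\label{lem:polynomial}
Let $\mathcal P$ be a fixed real polynomial, and let $q_1,\ldots,q_n$ be commuting quadratures.
Suppose that $\phi$ is supported where all $|q_i|\le1$.
Then Lemma~\ref{lem:quartic} holds for $e^{i\theta\mathcal P(q_1,\ldots,q_n)}$, with constants that depend on $\mathcal P$.
\end{lemma}

\begin{proof}
A polynomial of degree at most four is a real linear combination of fourth powers of affine functions.
These functions can be scaled to have modulus at most one on the support, so Lemma~\ref{lem:quartic} applies to each term.

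We continue by induction on the degree.
Write a monomial of degree $d\ge5$ as $FF'$, with degrees $2$ and $d-2$, and use~(\ref{eq:loop}) with a new ancilla.
The four gates are polynomial gates of degree $3$ or $d-1$ in commuting quadratures.
Cutting off $|Y|>2$ or $|Z|>2$ adds an exponentially small residual.
The induction hypothesis then applies with the extra variable $Y/2$ or $Z/2$.
\end{proof}

\subsection{Conditional displacements}

A polynomial gate can displace each branch by a different amount.
The gate distorts the branches very little if the polynomial is flat at each of them.

\begin{lemma}
\label{lem:displace}
Fix real numbers $e_l$ and $d_l$, for $1\le l\le M$, with $d_l=d_{l'}$ whenever $e_l=e_{l'}$.
Let $\phi=\sum_lc_l|\bm\beta_l\rangle$ be a superposition of coherent states with $|c_l|\le1$.
Let $x$ and $v$ be unit quadratures acting on disjoint sets of modes.
Suppose that, in branch $l$, the mean of $x$ is $ke_l$ and the mean of $v$ has modulus at most $C\sigma$, where $k,\sigma\ge1$.
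Then, for $L\ge1$, large $\theta$ and $N\ge CL\theta\sigma$, the transformation
\begin{equation}
	\phi\to\sum_lc_l\,e^{-i\theta d_lv}|\bm\beta_l\rangle
\end{equation}
is realized with cost at most $CL\theta\sigma$ and residual at most
\begin{equation}
\label{eq:displaceerror}
	C\Big(\frac{\theta\sigma}{k^2}+e^{-L^2/2}+\theta^{-1/8}+\frac{(L\theta\sigma)^3}{N^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By Hermite interpolation, choose a polynomial $g$ with $g(e_l)=d_l$ and $g'(e_l)=0$ for all $l$.
We apply $e^{-i\theta vg(x/k)}$.
In branch $l$, the variable $x/k-e_l$ is a centred Gaussian of variance $1/2k^2$ that is independent of $v$.
The gate therefore differs from $e^{-i\theta d_lv}$ on this branch by at most
\begin{equation}
	\theta\,\big\|v\,[g(x/k)-d_l]\,|\bm\beta_l\rangle\big\|\le C\theta\sigma/k^2 .
\end{equation}

Now cut off $|x/k|>1+\max_l|e_l|$ and $|v|>CL\sigma$.
This adds at most $C(e^{-k^2/2}+e^{-L^2/2})$ to the residual.
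After rescaling the two variables to $[-1,1]$, the gate is a fixed polynomial gate of strength $CL\theta\sigma$.
Lemma~\ref{lem:polynomial} completes the proof.
\end{proof}

\subsection{Seed state}

Put $k_0=\alpha^{1/4}$.
For $\bm s\in\{\pm1\}^b$, let $|\bm s\rangle_{k_0}$ be the $b$-mode coherent state with means $\langle x_j\rangle=k_0s_j$ and $\langle p_j\rangle=0$.

\begin{lemma}
\label{lem:seed}
Fix $b$, and let $N\ge\alpha$.
For any unit vector $(a_{\bm s})$, the state $\sum_{\bm s}a_{\bm s}|\bm s\rangle_{k_0}$ is realized from the vacuum with cost at most $C\alpha$ and residual at most $C/k_0$.
\end{lemma}

\begin{proof}
Regard each mode as a qubit and displace the vacuum to $|1,\ldots,1\rangle_{k_0}$.
For $|\varphi|\le2\pi$, the Gaussian gates $e^{i\varphi x_j/k_0}$ and $e^{i\varphi x_jx_{j'}/k_0^2}$ act on the branches as the phases $e^{i\varphi s_j}$ and $e^{i\varphi s_js_{j'}}$, with error at most $C/k_0$.
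The Yurke-Stoler gate~\cite{YS86} acts exactly as
\begin{equation}
	e^{-i\pi\hat n^2/2}|\beta\rangle=\frac{e^{-i\pi/4}|\beta\rangle+e^{i\pi/4}|-\beta\rangle}{\sqrt2},
\end{equation}
which is a quarter turn about an equatorial axis of the qubit.
Together these gates give every one-qubit unitary and the controlled-NOT gate.
Any $b$-qubit unitary is an exact product of such gates, with a number of factors that depends only on $b$~\cite{BBC95}.

It remains to realize the Yurke-Stoler gate, or equivalently $e^{-i\pi h^2/2}$, on an encoded state $\psi$.
For $\nu=0,1,2$, let $x_{(\nu)},p_{(\nu)}$ be the quadratures of the mode rotated by $\pi\nu/3$, and put
\begin{equation}
	h_\nu=\tfrac12\big(e^{2\varrho}x_{(\nu)}^2+e^{-2\varrho}p_{(\nu)}^2\big),\qquad
	e^{2\varrho}=\frac{\zeta N}{k_0^2}.
\end{equation}
Here $\zeta$ is a small constant, and $\varrho\ge0$ for large $\alpha$.
Each $h_\nu$ is conjugate to $h$ by a Gaussian unitary, so each $h_\nu^2$ generates a pulse.
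Terms that change the photon number cancel in the average over $\nu$, leaving
\begin{equation}
	\frac13\sum_\nu h_\nu^2=\lambda h^2+\text{const},
\end{equation}
with $\lambda=\cosh^22\varrho+\tfrac12\sinh^22\varrho\ge e^{4\varrho}/4$.

Cycle $J$ times through the three pulses, with total $\chi T=\pi/2\lambda$.
The cost is at most $2\pi k_0^4/\zeta^2=C\alpha$.
At the start of each cycle, take $\psi_\tau=e^{-i\tau\lambda h^2}\psi$ as the reference vector, where $\tau$ is the value of $\chi t$ accumulated so far.
Within the cycle, follow the exact evolution.
All these vectors are Schwartz functions.
By Taylor's theorem, each cycle has residual $O(J^{-2})$ up to a global phase, so the total residual vanishes as $J\to\infty$ at fixed $\alpha$ and $N$.

Finally,
\begin{equation}
	\|(h_\nu+\tfrac12)^2\psi_\tau\|\le Ce^{4\varrho}\|(\hat n+1)^2\psi\|\le C\zeta^2N^2,
\end{equation}
which is below $N^2/2$ for small $\zeta$.
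The vectors within a cycle converge to $\psi_\tau$ in the Schwartz topology, uniformly in $\tau$.
They therefore obey~(\ref{eq:budget}) for large $J$.
\end{proof}

\subsection{Growing the state}

We now prove part~(a) of the theorem.
If $\kappa=1$, the vectors $\bm z_l-\bm z_1$ have a real Gram matrix, so a unitary matrix maps them all to real vectors.
Up to a final passive network and displacement, we may then assume that all $\bm z_l$ are real.

Assign distinct strings $\bm s(l)\in\{\pm1\}^b$ to the $M$ branches.
Use Lemma~\ref{lem:seed} to prepare $\sum_lc_l'|\bm s(l)\rangle_{k_0}$, with $|c_l'|=|c_l|$.
The displacements that follow multiply each branch by a known phase, and we choose the phases of the $c'_l$ so that the final coefficients are $c_l$.
The numbers $e_l=\sum_j2^js_j(l)$ are distinct.
A \emph{label} of size $k$ is a mode whose state in branch $l$ is coherent with $\langle x\rangle=ke_l$ and $\langle p\rangle=0$.
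We use the sizes
\begin{equation}
	k_1=\alpha^{2/5},\quad k_2=\alpha^{2/3},\quad k_3=\alpha,\quad k_4=\alpha^{3/2}.
\end{equation}

First we write a label of size $k_1$ into a vacuum mode, with one conditional displacement controlled by each qubit.
Then we return each qubit to the vacuum, with a conditional displacement controlled by the label.
In the same way, a label of size $k_j$ writes a label of size $k_{j+1}$, and the new label erases the old one.
In these steps $v$ is a momentum with zero mean, so $\sigma=1$.
The first term of~(\ref{eq:displaceerror}) is $k_{j+1}/k_j^2\le\alpha^{-1/10}$ for writing, and it is smaller for erasing.

If $\kappa=1$, we stop at size $k_2$.
This label displaces $x$ in each of the $m$ output modes by the required amount.
Here $\theta=\alpha$ and $\sigma=1$, so $\theta\sigma/k_2^2=\alpha^{-1/3}$.

If $\kappa=2$, we continue to size $k_4$.
This label displaces first $x$ and then $p$ in each output mode.
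The second displacement is generated by $x$, whose mean is now of order $\alpha$.
Thus $\theta=\sigma=\alpha$ and $\theta\sigma/k_4^2=\alpha^{-1}$.

In both cases a generic unit quadrature of the output modes has distinct means in the $M$ branches, each a fixed multiple of $\alpha$.
We use it to erase the last label, for which the first term of~(\ref{eq:displaceerror}) is at most $\alpha^{-1/2}$.
The final reference vector is the sum in~(\ref{eq:ecs}) with all other modes in the vacuum.
Normalizing it adds $o(1)$ to the residual.

We have used a bounded number of conditional displacements, each with $\theta\ge\alpha^{1/4}$ and $\theta\sigma\le\alpha^\kappa$.
The total cost is at most $CL\alpha^\kappa$, and the total residual is at most
\begin{equation}
	C\Big(e^{-L^2/2}+\frac{L^3\alpha^{3\kappa}}{N^2}\Big)+o(1),
\end{equation}
where $o(1)$ vanishes as $\alpha\to\infty$, uniformly in $N$ and $L$.
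Choose $L$ of order $\sqrt{\ln(1/\varepsilon)}$, then $N/\alpha^{3\kappa/2}$ large, and then $\alpha$ large.
The residual is then below $\varepsilon$, which proves~(\ref{eq:upper}).

\section{Nonclassical properties}
\label{sec:nonclassical}

The lower bound needs a property of the target that Gaussian unitaries cannot change and that the medium can change only slowly.
A natural candidate is the energy that Gaussian operations cannot remove, which has been studied as a measure of non-Gaussianity~\cite{JLL26}.
This energy is not continuous in the state, so it is not controlled by~(\ref{eq:residual}).
We use a bounded substitute.

\subsection{Gaussian localization}

Let $\hat n_{\rm tot}$ be the photon number of all the modes in the protocol.
For $0<\beta\le2^{-12}$ and a Gaussian unitary $G$, put
\begin{equation}
	Q=G\hat n_{\rm tot}G^\dagger,\qquad R=(1+\beta Q)^{-1},
\end{equation}
and define
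\begin{equation}
	\mathcal L(\phi)=\sup_G\|R^{1/2}\phi\|.
\end{equation}
For a unit vector, $\mathcal L$ is close to one when some Gaussian unitary brings the state to far fewer than $1/\beta$ photons.
The function $\mathcal L$ is invariant under Gaussian unitaries and equals one on the vacuum.
It also obeys
\begin{equation}
\label{eq:lipschitz}
	|\mathcal L(\phi)-\mathcal L(\phi')|\le\|\phi-\phi'\|.
\end{equation}

The supremum is attained.
Indeed, matrix elements of $G$ between fixed coherent states tend to zero as its squeezing or displacement grows without bound.
Then $G^\dagger\phi$ tends weakly to zero.
Since $(1+\beta\hat n_{\rm tot})^{-1/2}$ is compact, $\|R^{1/2}\phi\|$ tends to zero as well, and the supremum is over a compact set.

\subsection{Rate of change in the medium}

\begin{lemma}
\label{lem:rate}
Let $\phi$ be a finite combination of Fock states with $\|\phi\|\le2$ and $\|(\hat n+1)^2\phi\|\le N^2$.
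As long as $\mathcal L(e^{-i\tau K}\phi)\ge1/2$, this quantity decreases with $\tau$ at a rate of at most $C\beta N^2$.
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
The evolution preserves the hypotheses on $\phi$, so it suffices to bound the lower right derivative at $\tau=0$.
Let $G$ be optimal for $\phi$, and put $\eta=R\phi$.
This is a Schwartz vector, and
\begin{equation}
\label{eq:etanorm}
	\|\eta\|\ge\langle\phi|R|\phi\rangle/\|\phi\|\ge1/8 .
\end{equation}
For any polynomial $H$ in the quadratures, $[H,R]=\beta R[Q,H]R$.
If $H$ is Hermitian of degree at most two, it generates Gaussian unitaries, and optimality of $G$ gives
\begin{equation}
\label{eq:stationary}
	\langle\eta|[Q,H]|\eta\rangle=0 .
\end{equation}

Let $r$ be the $x$ or the $p$ of the Kerr mode.
Write $r=\bar r+\sigma_rX$, where $\bar r$ and $\sigma_r>0$ are numbers and $G^\dagger XG$ is a unit quadrature.
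Then $P=i[Q,X]$ satisfies $[X,P]=i$, $i[Q,P]=-X$ and $X^2+P^2\le2Q+1$.
Put $\tilde r=i[Q,r]=\sigma_rP$.
Taking $H=P$ and $H=XP+PX$ in~(\ref{eq:stationary}) yields $\langle\eta|X|\eta\rangle=0$ and $\|P\eta\|=\|X\eta\|$.
With the uncertainty relation $\|\eta\|^2\le2\|X\eta\|\|P\eta\|$, we obtain
\begin{equation}
\label{eq:virial}
	\|\tilde r\eta\|\le\|r\eta\|,\qquad
	\sigma_r\|\eta\|\le\sqrt2\,\|r\eta\|.
\end{equation}

Next we transfer the moment bound from $\phi$ to $\eta$.
Let $\sigma=\max(\sigma_x,\sigma_p)$.
From $P^2\le2\beta^{-1}(1+\beta Q)$ we get $\|\beta\tilde rR\|\le\sigma\sqrt{2\beta}$.
Since $[r,R]=-i\beta R\tilde rR$ and $\|r\phi\|\le2\sqrt{2N}$,
\begin{equation}
	\|r\eta\|\le2\sqrt{2N}+2\sigma\sqrt{2\beta}.
\end{equation}
Equations~(\ref{eq:etanorm}) and~(\ref{eq:virial}) now give $\sigma/8\le4\sqrt N+4\sigma\sqrt\beta$.
As $\sqrt\beta\le1/64$, it follows that $\sigma\le64\sqrt N$ and $\sigma\sqrt\beta\le\sqrt N$.

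A $k$-fold commutator of $R$ with the operators $x,p$ of the Kerr mode is a sum of products of three kinds of factors.
These are $R$, the operators $\beta\tilde rR$, and the numbers $\beta[r',\tilde r]$, which have modulus at most $\beta\sigma^2$.
A factor of the second kind accounts for one commutator, and a factor of the third kind for two.
For $k\le3$ the norm of the commutator is thus at most $C(\sigma\sqrt\beta)^k\le CN^{k/2}$.
If $W$ is a product of $k\le3$ factors $x,p$, commuting them through $R$ shows that
\begin{equation}
\label{eq:words}
	\|W\eta\|\le CN^{k/2}.
\end{equation}

Because $Q$ is quadratic, the commutator with $Q$ obeys the chain rule on Weyl-ordered polynomials.
Hence
\begin{equation}
	i[Q,K]=\frac12\sum_{r=x,p}(\tilde rF_r+F_r\tilde r),\qquad F_r=rh+hr .
\end{equation}
Keeping $G$ fixed, the derivative of $\langle R\rangle$ along the Kerr evolution is $\beta\langle\eta|i[Q,K]|\eta\rangle$.
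By~(\ref{eq:virial}) and~(\ref{eq:words}), its modulus is at most
\begin{equation}
	\beta\sum_{r=x,p}\|\tilde r\eta\|\,\|F_r\eta\|\le C\beta N^2 .
\end{equation}
The function $\mathcal L^2$ is at least $\langle R\rangle$ for all $\tau$, with equality at $\tau=0$.
Its lower right derivative is therefore at least $-C\beta N^2$.
Since $\mathcal L$ is continuous and at least $1/2$, the lemma follows.
\end{proof}

\subsection{Localization of entangled coherent states}

\begin{lemma}
\label{lem:target}
If $\beta\alpha^\kappa$ is large, then for every unit vector $\xi$ on any number of modes,
\begin{equation}
	\mathcal L(\Psi_\alpha\otimes\xi)\le\frac{\sqrt{1-w}+o(1)}{\sqrt{1-\beta/2}}+\frac{C}{(\beta\alpha^\kappa)^{1/4}} .
\end{equation}
Here $C$ and the term $o(1)$, which vanishes as $\alpha\to\infty$, depend only on the points $\bm z_l$.
\end{lemma}

\begin{proof}
Fix $G$, and let $y$ be any quadrature for which $G^\dagger yG$ is a unit quadrature.
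Then $y^2\le2Q+1$.
Inversion reverses operator inequalities, so
\begin{equation}
	R\le f(y),\qquad f(y)=\frac1{1-\beta/2+\beta y^2/2}.
\end{equation}

The coefficient vectors of these quadratures are $S^{\sf T}\bm u$, where $S$ is a symplectic matrix fixed by $G$ and $\bm u$ is any unit vector.
For a phase-space vector $\bm d$, the largest value of $(S^{\sf T}\bm u)\cdot\bm d$ is $|S\bm d|$.
Since $S$ preserves the symplectic form $\omega$,
\begin{equation}
\label{eq:area}
	|S\bm d|\,|S\bm d'|\ge|\omega(\bm d,\bm d')|.
\end{equation}

If $\kappa=2$, take $\bm d$ and $\bm d'$ to be differences between centres of branches with $|\omega(\bm d,\bm d')|\ge c\alpha^2$.
By~(\ref{eq:area}), for some $y$ the means of two branches differ by at least $c\alpha$.

If $\kappa=1$, take $\bm d$ to be the difference between two centres.
Take $\bm d'$ to be a unit vector in the output modes with $\omega(\bm d,\bm d')=|\bm d|$.
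By~(\ref{eq:area}), either $|S\bm d|\ge c\sqrt\alpha$ or $|S\bm d'|\ge c\sqrt\alpha$.
In the first case, for some $y$ the means of two branches differ by at least $c\sqrt\alpha$.
In the second case, the output-mode part of some $y$ has standard deviation at least $c\sqrt\alpha$ in every branch.

Fix this $y$ and write $y=y_1+y_2$, where $y_1$ acts on the output modes and $y_2$ on the rest.
The state is a product, so we may condition on the value of $y_2$.
For each value there is a branch $l$ in which $y$ is Gaussian, with either $|\langle y\rangle|$ or the standard deviation at least $\Delta=c\alpha^{\kappa/2}$.
Such a Gaussian has density at most $C/\Delta$ on $|y|\le\Delta/2$.
Moreover, $\int f\,dy\le2\pi/\sqrt\beta$, and $f\le8/\beta\Delta^2$ outside that interval.
Hence, when $\Delta\sqrt\beta\ge1$,
\begin{equation}
	\big\|f(y)^{1/2}|\alpha\bm z_l\rangle\big\|^2\le\frac{C}{\Delta\sqrt\beta}.
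\end{equation}
The remaining branches together have norm at most $\sqrt{1-w}+o(1)$, and $f\le(1-\beta/2)^{-1}$.
The triangle inequality gives the stated bound for each value of $y_2$.
Averaging its square over $y_2$ and maximizing over $G$ completes the proof.
\end{proof}

\subsection{Speed limit}

We now prove part~(b) of the theorem.
Put $\delta=(1-\sqrt{1-w}-\varepsilon)/3$, which is positive, and $\beta=\Lambda\alpha^{-\kappa}$.
By Lemma~\ref{lem:target}, we can fix a large $\Lambda$ such that
\begin{equation}
\label{eq:final}
	\mathcal L(\phi_{J+1})\le\sqrt{1-w}+\delta=1-\varepsilon-2\delta
\end{equation}
for all large $\alpha$.
This value exceeds $1/2$, because $w\le1/2$.

Project $\phi_1,\ldots,\phi_J$ onto a finite range of $\hat n_{\rm tot}$.
The projection commutes with $\hat n$ and so preserves~(\ref{eq:budget}).
For a large enough range, the residual is at most $\varepsilon+\delta$.
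All reference vectors then have norm at most two.

Follow $\mathcal L$ along the reference vectors, starting from the value one.
Gaussian unitaries leave it unchanged.
By~(\ref{eq:lipschitz}), the jumps to successive reference vectors lower it by at most $\varepsilon+\delta$ in total.
By Lemma~\ref{lem:rate}, the pulses lower it by at most $C\beta N^2\chi T$ while it remains above $1/2$.
If $C\beta N^2\chi T<\delta$, then $\mathcal L$ stays above $1-\varepsilon-2\delta$ throughout, which contradicts~(\ref{eq:final}).
Therefore $\chi T\ge\delta\alpha^\kappa/(C\Lambda N^2)$, which is~(\ref{eq:lower}).

\section{Applications and Implications}
\label{sec:applications}

The main obstacle to the Kerr route is absorption in the medium.
Suppose that during each pulse the density operator obeys
\begin{equation}
	\dot{\hat\rho}=-i\chi[K,\hat\rho]+\gamma\big(\hat a\hat\rho\hat a^\dagger-\tfrac12\{\hat n,\hat\rho\}\big),
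\end{equation}
while the Gaussian unitaries remain ideal.

\begin{corollary}
With this loss, the output of the protocol in part~(a) is within trace distance
\begin{equation}
\label{eq:loss}
	2\varepsilon+C\,\frac{\gamma}{\chi}\,\frac{\alpha^\kappa}{N}
\end{equation}
of $\Psi_\alpha$.
\end{corollary}

\begin{proof}
A lossy pulse maps $|\phi\rangle\langle\phi|$ to $E|\phi\rangle\langle\phi|E^\dagger$, with $E=e^{-i\chi tK-\gamma t\hat n/2}$, plus a positive operator of trace $\langle\phi|1-e^{-\gamma t\hat n}|\phi\rangle$.
The result differs from the lossless one by at most $2\gamma t\|\phi\|\|\hat n\phi\|$ in trace norm.
For a reference vector this is at most $6\gamma tN$, by~(\ref{eq:budget}) and $\|\phi\|\le2$.
The jumps between reference vectors contribute at most $4\varepsilon$ in trace norm.
Channels contract the trace norm, so the final trace distance is at most $2\varepsilon+3\gamma TN$.
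Now use~(\ref{eq:upper}).
\end{proof}

For an isotropic target it is natural to take $N=\alpha^2$, which is the order of the photon number of the target itself.
The minimum time is then of order $1/\chi\alpha^3$, and the loss term in~(\ref{eq:loss}) is of order $\gamma/\chi\alpha$.
The requirement $\gamma/\chi\ll\alpha^{-2}$ of the Yurke-Stoler scheme is thus relaxed to $\gamma/\chi\ll\alpha$.
In this model, a medium with any fixed ratio of loss to nonlinearity can produce all sufficiently large states of this class with high fidelity.

Amplifying the Yurke-Stoler evolution is not enough by itself.
Lemma~\ref{lem:seed} shows that its cost grows as the fourth power of the amplitude, so at $N=\alpha^2$ it would again take a time of order $1/\chi$.
The gain comes from making a small superposition first and enlarging it with conditional displacements.

The exponent $\kappa$ separates entangled coherent states into two classes.
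The states $|\alpha,\alpha\rangle+|-\alpha,-\alpha\rangle$ and $\sum_{j=0}^3|i^j\alpha,i^j\alpha\rangle$ have asymptotically the same energy, and both have bounded entanglement.
At equal $N\gtrsim\alpha^3$, the second takes longer to make by a factor of order $\alpha$.
By contrast, adding components or modes within the isotropic class changes only the constant.

The speed limit is not special to self-phase modulation.
Lemma~\ref{lem:rate} uses only that $K$ is a quartic polynomial on a fixed number of modes and conserves their total photon number.
With $\hat n$ taken to be that number, part~(b) also holds for cross-Kerr and birefringent media~\cite{MT87}, and for nonlinearities whose sign can be switched.

\section{Summary and Conclusions}
\label{sec:summary}

We have shown that a Kerr medium needs a time of order $\alpha^\kappa/\chi N^2$ to generate an entangled coherent state, and that this time suffices when $N\gtrsim\alpha^{3\kappa/2}$.
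The exponent $\kappa$ is one if the components span an isotropic subspace of phase space and two otherwise.
For the most widely used entangled coherent states, larger amplitude eases the demand on the nonlinearity.

These are statements about scaling in an idealized model.
The Gaussian unitaries are instantaneous and lossless, and they require squeezing that grows with $N$.
The constants in our construction are very large, so it is not a practical recipe at present-day amplitudes.
The theorem concerns unitary protocols and makes no claim about heralded schemes.

Several questions remain.
We do not know whether the bound for $\kappa=2$ is attained when $\alpha^2\lesssim N\ll\alpha^3$, or whether a bounded number of ancillas suffices.
We have also not shown that the loss error~(\ref{eq:loss}) is optimal.
Including the speed and the loss of the squeezers would show how much of the gain can be reached in the laboratory.

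\end{document}
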